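\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\crit}{crit}

\begin{document}

\begin{center}
{\large \bf Equivariant Kazhdan-Lusztig polynomials of framed matroids and projective cones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Xie and Zhang expressed the equivariant Kazhdan-Lusztig polynomials of thagomizer matroids, without subtraction, through those of cycles. We show that their identity is the first case of two general subtraction-free formulas. One holds for every matroid with a frame, and so for every graph with a dominating vertex and every Dowling geometry. The other holds for every cone over a matroid represented over a finite field. It shows that the Kazhdan-Lusztig polynomial of any such matroid is an isotypic component of that of a generalized thagomizer matroid. As applications, we prove that connected framed matroids are non-degenerate, and we relate the degree of the Kazhdan-Lusztig polynomial to the critical problem of Crapo and Rota. The degree is at most the rank minus the critical exponent, with equality for all cones with a large enough apex.

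\noindent {AMS Classification 2020:} 05B35, 05E10, 20C15.

\section{Introduction}

The Kazhdan-Lusztig polynomial $P_M(t)$ of a matroid $M$ is due to Elias, Proudfoot, and Wakefield~\cite{EPW}. Its refinement $P_M^W(t)$, for a finite group $W$ acting on $M$, is due to Gedeon, Proudfoot, and Young~\cite{GPY}. The coefficients are known to be nonnegative~\cite{BHMPW}, but the defining recursion does not show this. Formulas that do show it have been found family by family, for instance for cycles~\cite{PWY}, uniform matroids~\cite{GPY}, fans, wheels and whirls~\cite{LXY}, braid matroids~\cite{FL1}, Dowling geometries~\cite{FL2}, and certain dense subsets of projective spaces~\cite{CL}.

Let $M_n$ be the thagomizer matroid, that is, the graphic matroid of $K_{1,1,n}$. Let $U_{r,m}$ be the uniform matroid of rank $r$ on $m$ elements. Xie and Zhang~\cite{XZ} settled a conjecture of Gedeon~\cite{Gedeon} by proving that
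\begin{align}\label{eq-XZ}
P_{M_n}^{S_n}(t)=V_{(n)}+t\sum_{k=2}^{n}\Ind_{S_{n-k}\times S_k}^{S_n}\left(V_{(n-k)}\otimes P_{U_{k-1,k}}^{S_k}(t)\right),
\end{align}
where $V_{(n)}$ is the trivial representation of $S_n$. In this paper we give two explanations of \eqref{eq-XZ}. Each of them applies to a large class of matroids, with arbitrary groups of symmetries of the relevant structure. Throughout, representations are complex, and $P_M^W(t)=0$ if $M$ has a loop.

A \emph{frame} of a loopless matroid $M$ of rank $n$ is a set $X$ of $n$ flats of rank one, called \emph{joints}, such that every element of $M$ lies in the span of at most two joints; see Zaslavsky~\cite{Zaslavsky}. We then call $M$ \emph{framed}. An element outside the joints is spanned by exactly one pair of joints, and we regard it as an \emph{edge} between them. This makes $X$ the vertex set of a multigraph.

A flat $F$ is \emph{balanced} if it contains no joint. In that case let $F_1,\dots,F_{c(F)}$ be the edge sets of those connected components of the graph $(X,F)$ that have an edge, and set
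\[
F^{\circ}:=T(M|F_1)\oplus\cdots\oplus T(M|F_{c(F)}).
\]
Here $T(N)$ is the truncation of $N$, whose rank is $\rk N-1$. Our first main result is the following.

\begin{thm}\label{thm-frame}
Let $M$ be a matroid with a frame $X$, and let $W$ be a finite group that acts on $M$ and preserves $X$. Then
\begin{align}\label{eq-frame}
P_M^W(t)=\sum_{[F]} t^{c(F)}\Ind_{W_F}^{W} P_{F^{\circ}}^{W_F}(t),
\end{align}
where the sum is over the $W$-orbits of balanced flats and $W_F$ is the stabilizer of $F$.
\end{thm}

Suppose that $M$ is simple and that the span of every cycle of its graph contains a joint. Then the balanced flats are the forests, and a component with $m$ edges contributes $U_{m-1,m}$. By \cite{PWY},
\begin{align}\label{eq-cycle}
P_{U_{m-1,m}}^{S_m}(t)=\sum_{i=0}^{\floor{m/2}-1}V_{(m-2i,2^i)}t^i\qquad(m\ge 2),
\end{align}
where $V_\lambda$ is the irreducible representation indexed by $\lambda$. So \eqref{eq-frame} is completely explicit in this case, which covers whirls and cones over arbitrary forests. For the cone over a star it is exactly \eqref{eq-XZ}.

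More generally, let $H$ be a simple graph on $n$ vertices and let $\Gamma$ be a finite group. Let $Q(H,\Gamma)$ be the restriction of the Dowling geometry $Q_n(\Gamma)$ to its joints and to the lines indexed by the edges of $H$~\cite{Dowling}. If $\Gamma$ is trivial, this is the graphic matroid of $H$ with a dominating vertex added. Write $H[B]$ for the graphic matroid of the subgraph induced on $B$.

\begin{cor}\label{cor-graph}
For any $H$ and $\Gamma$ as above, we have
\begin{align*}
P_{Q(H,\Gamma)}(t)=\sum_{\pi}|\Gamma|^{\,n-|\pi|}\prod_{B\in\pi,\ |B|\ge 2} t\,P_{T(H[B])}(t),
\end{align*}
where $\pi$ ranges over the partitions of the vertices of $H$ into connected blocks. In particular, the left side is a polynomial in $|\Gamma|$ and $t$ with nonnegative coefficients.
\end{cor}

For complete graphs $H$, the coefficients were interpreted by Ferroni and Larson~\cite{FL1,FL2} in terms of series-parallel matroids.

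We turn to the second class. Let $V$ and $A$ be vector spaces over $\F_q$ of dimensions $r$ and $j$. Let $E\subseteq V\setminus\{0\}$ be a spanning set that is closed under nonzero scalars, and let $N$ be its matroid. The \emph{cone over $N$ with apex $A$} is the matroid $C=C_A(N)$ of the set of vectors
\[
\{(v,a)\in V\oplus A:\ v\in E,\ \text{or}\ v=0\ \text{and}\ a\neq0\}.
\]
For $j=1$ this is the $q$-lift of Whittle~\cite{Whittle}. For a subspace $K\subseteq V$, let $N/K$ be the matroid on $E$ given by the images of the vectors in $V/K$. For $\psi\in\Hom(A,V)$, put $N/\psi:=N/\im\psi$.

The group $\Lambda:=\Hom(V,A)$ acts on $C$ by $(v,a)\mapsto(v,a+\varphi(v))$. Fix a nontrivial additive character $\theta$ of $\F_q$. The characters of $\Lambda$ are then
\[
\chi_\psi(\varphi):=\theta(\tr(\varphi\psi)),\qquad \psi\in\Hom(A,V).
\]
Our second main result gives every isotypic component of the Kazhdan-Lusztig polynomial of $C$.

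\begin{thm}\label{thm-cone}
Let $W$ be a finite group that acts linearly on $V$ and on $A$ and preserves $E$. Then
\begin{align}\label{eq-cone}
P_{C}^{\Lambda\rtimes W}(t)=\sum_{[\psi]}t^{\rk\psi}\Ind_{\Lambda\rtimes W_\psi}^{\Lambda\rtimes W}\left(\chi_\psi\otimes P_{N/\psi}^{W_\psi}(t)\right),
\end{align}
where the sum is over the $W$-orbits in $\Hom(A,V)$. In particular,
\begin{align}\label{eq-cone-dim}
P_C(t)=\sum_{K\cap E=\emptyset}\ \Bigg(\prod_{i=0}^{\dim K-1}(q^j-q^i)\Bigg)\,t^{\dim K}P_{N/K}(t),
\end{align}
where $K$ ranges over the subspaces of $V$ disjoint from $E$.
\end{thm}

Let $M_{n,j}(q)$ be the cone whose base is given by the coordinate axes of $\F_q^n$. It consists of $n$ projective geometries of rank $j+1$ that share a hyperplane, and $M_{n,1}(2)=M_n$. In this last case $\Lambda\rtimes S_n$ is the hyperoctahedral group, whose action was studied by Xie, Zhang, and Zhong~\cite{XZZ}. For $j=1$ only cycles occur in \eqref{eq-cone}. For larger $j$, every representable matroid occurs.

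\begin{cor}\label{cor-universal}
Let $M$ be a loopless $\F_q$-representable matroid with $n$ elements and rank $n-j$. Then $t^jP_M(t)$ is the graded multiplicity of a character of $\Lambda$ in $P^{\Lambda}_{M_{n,j}(q)}(t)$.
\end{cor}

We apply the two formulas to the degree of $P_M(t)$. A matroid of rank $n>0$ is \emph{non-degenerate} if this degree is $\floor{(n-1)/2}$, the largest possible value. Gedeon, Proudfoot, and Young~\cite{GPYsurvey} conjectured this property for connected regular matroids. It holds for framed matroids, representable or not, with a sharp bound on the leading coefficient.

\begin{thm}\label{thm-nondeg}
Every connected framed matroid $M$ of positive rank is non-degenerate. If $M$ has rank $2k+1\ge3$ and has $b$ balanced hyperplanes, then $b\geq 1$ and
\[
[t^k]\,P_M(t)\ \ge\ \frac{b}{k+1}\binom{2k}{k}.
\]
Equality holds for cones over trees.
\end{thm}

For cones the degree is governed by a classical invariant. Let $a_i(N)$ be the number of $i$-dimensional subspaces of $V$ disjoint from $E$. The \emph{critical exponent} $\crit(N)$ of Crapo and Rota~\cite{CR} is the least codimension of such a subspace.

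\begin{thm}\label{thm-crit}
Let $N$ be a matroid of rank $r$ represented over $\F_q$ as above.
\begin{itemize}
\item[(a)] We have $[t^i]\,P_N(t)\le a_i(N)$ for all $i$. Hence $\deg P_N(t)\le r-\crit(N)$.
\item[(b)] If $\dim A\ge r-\crit(N)$, then the cone $C=C_A(N)$ attains this bound:
\[
\deg P_C(t)=\rk C-\crit(C)=r-\crit(N).
\]
\item[(c)] As $j=\dim A$ tends to infinity, $P_C(q^{-j}t)$ converges to $\sum_i a_i(N)t^i$.
\end{itemize}
\end{thm}

The closest earlier result is that of Cheng and Liu~\cite{CL}. They proved that $P_N(t)=\sum_i a_i(N)t^i$ when, in every contraction of positive rank, all subspaces avoiding the ground set have less than half the ambient dimension. Theorem~\ref{thm-crit} needs no such hypothesis. It suggests the following answer to the degree problem.

\begin{conj}\label{conj-degree}
If $N$ is connected of rank $r>0$ and $q$ is prime, then
\[
\deg P_N(t)=\min\left\{\floor{\tfrac{r-1}{2}},\ r-\crit(N)\right\}.
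\]
\end{conj}

The Fano plane viewed over $\F_4$ shows that some condition on $q$ is needed. We prove the upper bound in Conjecture~\ref{conj-degree} for all $N$, but the lower bound only for the matroids in Theorems~\ref{thm-nondeg} and~\ref{thm-crit}(b). We also stress that \eqref{eq-frame} and \eqref{eq-cone} are reductions to matroids of smaller rank. They do not by themselves give a combinatorial interpretation of $P_M(t)$ for every $M$.

Section~2 recalls the characterization of $P_M^W(t)$ that we use and proves Theorem~\ref{thm-frame}. Section~3 proves Theorem~\ref{thm-cone} by Fourier analysis on $\Lambda$. The results on degrees are proved in Section~4.

\section{Proof of Theorem~\ref{thm-frame}}

We work with characters. For $w\in W$, let $P_M(t;w)$ be the polynomial obtained by evaluating the characters of the coefficients of $P_M^W(t)$ at $w$. For loopless $M$ it depends only on the lattice of flats and the action of $w$ on that lattice. Put
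\begin{align*}
Z_M(t;w):=\sum_{U:\ wU=U}t^{\rk U}P_{M/U}(t;w),
\end{align*}
where $U$ ranges over the flats of $M$. Here $M$ may have loops, which then belong to every flat. Call $f(t)$ \emph{palindromic of degree $d$} if $t^df(t^{-1})=f(t)$. We use the following facts; see \cite{PXY} and \cite[Appendix A]{BHMPW}:
\begin{itemize}
\item[(i)] $P_M(t;w)=1$ if $M$ is the empty matroid;
\item[(ii)] $\deg P_M(t;w)<\rk M/2$ if $\rk M>0$;
\item[(iii)] $Z_M(t;w)$ is palindromic of degree $\rk M$.
\end{itemize}
They give a standard way to verify a candidate formula, used for instance in \cite{FL1,CL}.

\begin{lem}\label{lem-test}
Let $M$ be loopless of rank $n>0$, let $w\in W$, and let $\Pi(t)$ have degree less than $n/2$. If
\[
\Pi(t)+\sum_{U\neq\emptyset,\ wU=U}t^{\rk U}P_{M/U}(t;w)
\]
is palindromic of degree $n$, then $\Pi(t)=P_M(t;w)$.
\end{lem}

\begin{proof}
By (iii), the difference $\Pi(t)-P_M(t;w)$ is palindromic of degree $n$. By (ii), it has degree less than $n/2$. So it is zero.
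\end{proof}

Now let $M$ have rank $n$ and frame $X$. For $R\subseteq X$, let $\overline R$ be the flat spanned by the joints in $R$. For a balanced flat $F$, let $I(F)$ be the set of isolated vertices of $(X,F)$. The next lemma is essentially Zaslavsky's description of the flats~\cite{Zaslavsky}. We include a proof for completeness.

\begin{lem}\label{lem-flats}
The following statements hold.
\begin{itemize}
\item[(a)] If $F$ is a balanced flat, then $M|F=\bigoplus_i M|F_i$, each $F_i$ is a flat, and $\rk F+c(F)+|I(F)|=n$.
\item[(b)] Every flat of $M$ is uniquely of the form $G\cup\overline R$ with $G$ a balanced flat and $R\subseteq I(G)$. Every such set is a flat, of rank $\rk G+|R|$.
\item[(c)] Let $U=G\cup\overline R$. The images of the joints outside $R$ form a frame of $M/U$. Its balanced flats are the sets $F\setminus G$, where $F\supseteq G$ is a balanced flat of $M$ with $R\subseteq I(F)$. The restriction of $M/U$ to $F\setminus G$ is $(M|F)/G$, and the components of $F\setminus G$ are the nonempty sets $F_i\setminus G$.
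\end{itemize}
\end{lem}

\begin{proof}
The $n$ joints span $M$, so they are independent. Hence, for pairwise disjoint $B_1,\dots,B_m\subseteq X$, the restriction of $M$ to $\bigcup_i\overline{B_i}$ is the direct sum of the restrictions to the $\overline{B_i}$.

An edge together with one of its ends spans the other end. So a connected set $S$ of edges with vertex set $B$, together with any one joint of $B$, spans $\overline B$. It follows that $\rk S=|B|-1$ if the span of $S$ contains no joint, and that $S$ spans $\overline B$ otherwise.

(a) Let $B_i$ be the vertex set of $F_i$. Then $F_i=F\cap\overline{B_i}$ is a flat without joints, so it has rank $|B_i|-1$. The assertions follow.

(b) Let $U$ be a flat and let $R$ be its set of joints. An edge of $U$ with one end in $R$ has both ends in $R$. Therefore
\[
G:=U\setminus\overline R=U\cap\overline{X\setminus R}
\]
is a balanced flat with $R\subseteq I(G)$. The pair $(G,R)$ is clearly unique.

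Conversely, given $(G,R)$, the set $G\cup\overline R$ has rank $\rk G+|R|$. By the first two paragraphs, adding a joint outside $R$ raises its rank. So its span is $G'\cup\overline R$ for a balanced flat $G'\supseteq G$ with $R\subseteq I(G')$. Comparing ranks gives $G'=G$.

(c) The graph $(X\setminus R,G)$ has $n-|R|-\rk G=\rk(M/U)$ components, isolated vertices included. The joints of one component are parallel in $M/U$. Together these joints span $M/U$, and every element is spanned by at most two of them. So the components give a frame.

A flat $U'\supseteq U$ of $M$ gives a balanced flat of $M/U$ exactly when its set of joints is $R$. By (b), this means that $U'=F\cup\overline R$ with $F$ as stated. Since $M|U'=M|F\oplus M|\overline R$, the restriction is $(M|F)/G$. Finally, the graph of $F\setminus G$ is obtained from $(X\setminus R,F)$ by contracting $G$, which gives the statement on components.
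\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-frame}]
Fix $w\in W$. The character of the right side of \eqref{eq-frame} at $w$ is
\[
\Pi_M(t;w):=\sum_{F\ \mathrm{balanced},\ wF=F}t^{c(F)}P_{F^\circ}(t;w).
\]
We prove that $\Pi_M(t;w)=P_M(t;w)$ by induction on $n$. The case $n=0$ is clear, so let $n>0$.

We first check the degree. The term $F=\emptyset$ equals $1$. If $F\ne\emptyset$ and $F^\circ$ is loopless, then $F^\circ$ has positive rank $\rk F-c(F)$. By (ii) and Lemma~\ref{lem-flats}(a), the corresponding term has degree less than
\[
c(F)+\frac{\rk F-c(F)}{2}\le\frac n2 .
\]

By Lemma~\ref{lem-test}, Lemma~\ref{lem-flats}(c) and the induction hypothesis, it remains to show that
\[
\widetilde Z(t):=\sum_{wU=U}t^{\rk U}\,\Pi_{M/U}(t;w)
\]
is palindromic of degree $n$. By Lemma~\ref{lem-flats}(b) and (c),
\begin{align}\label{eq-triple}
\widetilde Z(t)=\sum_{F}\ \sum_{R\subseteq I(F)}\ \sum_{G\subseteq F}t^{|R|+\rk G+c(F\setminus G)}P_{(F\setminus G)^\circ}(t;w).
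\end{align}
Here $F$ and $G$ are balanced flats of $M$, and $F$, $G$ and $R$ are all fixed by $w$.

Fix $F$ and put $G_i=G\cap F_i$. The $G_i$ are flats of the matroids $M|F_i$, and
\[
(F\setminus G)^\circ=\bigoplus_{i:\ G_i\neq F_i}T\big((M|F_i)/G_i\big).
\]
If some $G_i$ has rank $\rk F_i-1$, this matroid has a loop and the term vanishes. Otherwise each $G_i$ either equals $F_i$ or has rank at most $\rk F_i-2$. This is precisely the condition for $G$ to be a flat of $F^\circ$, and then $(F\setminus G)^\circ=F^\circ/G$.

The rank of $G$ in $F^\circ$ is $\rk G-\#\{i:G_i=F_i\}$, while $c(F\setminus G)=\#\{i:G_i\ne F_i\}$. Hence
\[
\rk G+c(F\setminus G)=\rk_{F^\circ}G+c(F).
\]
Summing over $G$ in \eqref{eq-triple}, we obtain
\begin{align*}
\widetilde Z(t)=\sum_{wF=F}t^{c(F)}\Bigg(\sum_{R\subseteq I(F),\ wR=R}t^{|R|}\Bigg)Z_{F^\circ}(t;w).
\end{align*}
The three factors are palindromic of degrees $2c(F)$, $|I(F)|$ and $\rk F-c(F)$. For the second factor, replace $R$ by its complement in $I(F)$. For the third, use (iii). By Lemma~\ref{lem-flats}(a), the three degrees add up to $n$ for every $F$. So $\widetilde Z(t)$ is palindromic of degree $n$, and the theorem follows.
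\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-graph}]
The components of a balanced flat of $Q(H,\Gamma)$ define a partition $\pi$ into connected blocks. By Dowling's description of the flats~\cite{Dowling}, the component on a block $B$ is given by a labeling $B\to\Gamma$, up to multiplication by a constant. There are $|\Gamma|^{|B|-1}$ choices, and each gives a restriction isomorphic to $H[B]$.

Now apply Theorem~\ref{thm-frame} with trivial $W$, and use that $P_M(t)$ is multiplicative on direct sums~\cite{EPW}. The last assertion follows from the nonnegativity theorem \cite[Theorem 1.2]{BHMPW}.
\end{proof}

\section{Proof of Theorem~\ref{thm-cone}}

We keep the notation of Theorem~\ref{thm-cone}. The group $W$ acts on $\Lambda$ and on $\Hom(A,V)$ by conjugation, and we write these actions as $w\cdot\varphi$ and $w\cdot\psi$. The pairing $\tr(\varphi\psi)$ is perfect and $W$-invariant. The character of the right side of \eqref{eq-cone} at $\varphi w\in\Lambda\rtimes W$ is
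\begin{align}\label{eq-Pi-cone}
\Pi_C(t;\varphi w):=\sum_{\psi:\ w\cdot\psi=\psi}\chi_\psi(\varphi)\,t^{\rk\psi}P_{N/\psi}(t;w).
\end{align}

We begin with the flats of $C$, which we identify with the subspaces that they span. For a flat $F$ of $N$, let $V_F\subseteq V$ be its span. For a subspace $B\subseteq A$, let
\[
\Lambda_{F,B}:=\{\varphi\in\Lambda:\ \varphi(V_F)\subseteq B\}.
\]
Every $\varphi\in\Lambda_{F,B}$ induces a map $\bar\varphi\in\Hom(V/V_F,A/B)$.

\begin{lem}\label{lem-cone-flats}
The $\Lambda$-orbits of flats of $C$ are represented, once each, by the subspaces $V_F\oplus B$. The stabilizer of $V_F\oplus B$ in $\Lambda$ is $\Lambda_{F,B}$. The contraction $C/(V_F\oplus B)$ has the same lattice of flats as $C_{A/B}(N/F)$, and $\varphi\in\Lambda_{F,B}$ acts on it as $\bar\varphi$.
\end{lem}

\begin{proof}
If a subspace $U\subseteq V\oplus A$ is spanned by vectors of $C$, then its projection to $V$ is spanned by vectors of $E$. So this projection equals $V_F$ for some flat $F$.

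Conversely, suppose that $U$ projects onto $V_F$. Then $U$ is spanned by $B:=U\cap A$ together with lifts of the vectors of $F$, so it is a flat. Moreover, $U/B$ is the graph of a linear map $V_F\to A/B$. The group $\Lambda$ permutes these graphs transitively, with the stated stabilizer.

The last assertion follows by projecting the vectors of $C$ to $V/V_F\oplus A/B$, where $N/F$ is represented by the image of $E\setminus F$ in $V/V_F$.
\end{proof}

For $\eta\in\Hom(A/B,V/V_F)$, let $\Psi(\eta)$ be the set of those $\psi\in\Hom(A,V)$ that vanish on $B$ and induce $\eta$.

\begin{lem}\label{lem-fourier}
For every $\varphi\in\Lambda$, we have
\[
\frac1{|\Lambda|}\sum_{\psi\in\Psi(\eta)}\chi_\psi(\varphi)=
\begin{cases}
\chi_\eta(\bar\varphi)/|\Lambda_{F,B}|,&\varphi\in\Lambda_{F,B},\\
0,&\text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $\varphi\in\Lambda_{F,B}$ and $\psi\in\Psi(\eta)$. Then $\varphi\psi$ vanishes on $B$ and induces $\bar\varphi\eta$ on $A/B$. Hence $\chi_\psi(\varphi)=\chi_\eta(\bar\varphi)$.

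In particular, $\Psi(0)$ annihilates $\Lambda_{F,B}$. Its dimension is $\dim V_F\cdot\dim(A/B)$, which is the codimension of $\Lambda_{F,B}$. So $\Psi(0)$ is the whole annihilator. Since $\Psi(\eta)$ is a coset of $\Psi(0)$, the lemma follows from the orthogonality of characters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cone}]
We prove that $\Pi_C(t;g)=P_C(t;g)$ for all $g=\varphi w$, by induction on $r+j$. This is clear for $r+j=0$, so let $r+j>0$.

We first check the degree. If $r=0$, then $\Pi_C=1$. If $r>0$ and $N/\psi$ is loopless, then $N/\psi$ has positive rank $r-\rk\psi$. Since $\rk\psi\le j$, the corresponding term of \eqref{eq-Pi-cone} has degree less than
\[
\rk\psi+\frac{r-\rk\psi}{2}\le\frac{r+j}{2}.
\]

By Lemma~\ref{lem-test}, it remains to show that
\[
\widetilde Z(t):=\Pi_C(t;g)+\sum_{U\neq0,\ gU=U}t^{\dim U}P_{C/U}(t;g)
\]
is palindromic of degree $r+j$.

Consider the flats $U=\lambda(V_F\oplus B)$ with $\lambda\in\Lambda$. Each of them arises from $|\Lambda_{F,B}|$ values of $\lambda$. In $\Lambda\rtimes W$ we have
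\[
\lambda^{-1}g\lambda=\varphi_\lambda w,\qquad\text{where }\ \varphi_\lambda:=\varphi+w\cdot\lambda-\lambda .
\]
So $g$ fixes $U$ if and only if $w$ fixes $F$ and $B$ and $\varphi_\lambda\in\Lambda_{F,B}$. In that case, for $U\neq0$, Lemma~\ref{lem-cone-flats} and the induction hypothesis give
\[
P_{C/U}(t;g)=\sum_{\eta:\ w\cdot\eta=\eta}\chi_\eta(\overline{\varphi_\lambda})\,t^{\rk\eta}P_{(N/F)/\eta}(t;w).
\]
For $U=0$, the right side equals $\Pi_C(t;g)$, because $\Pi_C$ is a class function.

By Lemma~\ref{lem-fourier}, a pair $(F,B)$ fixed by $w$ therefore contributes to $\widetilde Z(t)$ the amount
\[
t^{\rk F+\dim B}\sum_{w\cdot\eta=\eta}\ \sum_{\psi\in\Psi(\eta)}\Bigg(\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}\chi_\psi(\varphi_\lambda)\Bigg)t^{\rk\eta}P_{(N/F)/\eta}(t;w).
\]
The average over $\lambda$ equals $\chi_\psi(\varphi)$ if $w\cdot\psi=\psi$, and it vanishes otherwise. Every $\psi$ that is fixed by $w$ and vanishes on $B$ induces a map $\eta$ fixed by $w$. So the surviving terms are indexed by the fixed $\psi$ with $B\subseteq\ker\psi$.

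Fix such a $\psi$ and put $K=\im\psi$. Then $\im\eta=(K+V_F)/V_F$, independently of $B$. Thus $(N/F)/\eta$ has the lattice of flats of the matroid represented by $E\setminus F$ in $V/(K+V_F)$. It is loopless exactly when $E\cap(K+V_F)=F$, that is, when $F$ is a flat of $N/K$. Every flat of $N/K$ is a flat of $N$, so all of them occur. For such an $F$, the matroid in question is $(N/K)/F$, and
\[
\rk F+\rk\eta=\dim(K+V_F)=\rk\psi+\rk_{N/K}F .
\]
Summing over $F$ and $B$, we arrive at
\begin{align*}
\widetilde Z(t)=\sum_{w\cdot\psi=\psi}\chi_\psi(\varphi)\,t^{\rk\psi}\Bigg(\sum_{B\subseteq\ker\psi,\ wB=B}t^{\dim B}\Bigg)Z_{N/\psi}(t;w).
\end{align*}

A square matrix is similar to its transpose. So $w$ has as many invariant subspaces of a given dimension in $\ker\psi$ as it has of that codimension. Together with (iii), this shows that the three factors involving $t$ are palindromic of degrees $2\rk\psi$, $j-\rk\psi$ and $r-\rk\psi$. These degrees add up to $r+j$, which proves \eqref{eq-cone}.

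For \eqref{eq-cone-dim}, take dimensions. The matroid $N/K$ is loopless exactly when $K\cap E=\emptyset$, and the number of surjections $A\to K$ is $\prod_{i<\dim K}(q^j-q^i)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-universal}]
A representation of $M$ is a surjection from $V=\F_q^n$ onto a space of dimension $n-j$. Its kernel $K$ has dimension $j$. If $N$ is given by the coordinate axes, then $N/K$ is loopless and has the same lattice of flats as $M$. Choose $\psi\colon A\to V$ with image $K$, and apply \eqref{eq-cone} with trivial $W$. The multiplicity of $\chi_\psi$ is $t^jP_M(t)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm-nondeg} and~\ref{thm-crit}}

In this section we use the following published results. Inequalities between polynomials are coefficientwise.
\begin{itemize}
\item[(A)] We have $P_M(t)\ge0$, and $P_M(t)\ge P_{M/F}(t)$ for loopless $M$ and every flat $F$ \cite[Theorems 1.2 and 1.4]{BHMPW}.
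\item[(B)] The invariant $P_M(t)$ is valuative~\cite{AS}. That is, if the base polytope of $M$ is subdivided into matroid polytopes, then $P_M(t)$ is the sum of $(-1)^{\operatorname{codim}}P_{M'}(t)$ over the interior cells $M'$.
\item[(C)] Let $z$ be a weight function on the elements of a matroid $N$ of rank $r$. For an independent set $I$ of size $r-1$, let $\nu(I)$ be the least weight of a basis containing $I$. Then $\nu$ is a valuation of $T(N)$~\cite{Murota}. The cells of the regular subdivision induced by a valuation are matroid polytopes \cite[Section 5.2]{MurotaBook}.
\item[(D)] If $M$ is simple and $e$ is not a coloop, then $P_M(t)+tP_{M/e}(t)-P_{M\setminus e}(t)$ is a sum of terms of the form $\tau\,t^iP_{M|F}(t)$, where each $\tau$ is a Kazhdan-Lusztig coefficient of a contraction of $M$~\cite{BV}.
\end{itemize}

Theorem~\ref{thm-frame} reduces Theorem~\ref{thm-nondeg} to a statement about truncations.

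\begin{lem}\label{lem-trunc}
Let $N$ be a loopless matroid of rank $r\ge2$. Then $T(N)$ is non-degenerate. If $r=2k$, then
\[
[t^{k-1}]\,P_{T(N)}(t)\ge\frac1{k+1}\binom{2k}{k}.
\]
\end{lem}

\begin{proof}
Suppose first that $r=2k$. Choose a maximal chain of flats $\emptyset=G_0\subset G_1\subset\cdots\subset G_r$, and give weight $i$ to the elements of $G_i\setminus G_{i-1}$. The bases of least weight are the transversals of these $r$ sets. By (C), the function $\nu$ subdivides the base polytope of $T(N)$ into matroid polytopes.

The minimizers of $\nu$ are the partial transversals of size $r-1$. They form a cell whose matroid is a parallel extension of $U_{2k-1,2k}$. This matroid is connected, so the cell has full dimension. By \eqref{eq-cycle}, its coefficient of $t^{k-1}$ is
\[
\dim V_{(2^k)}=\frac1{k+1}\binom{2k}{k}.
\]

An interior cell of smaller dimension is a direct sum of at least two matroids of positive rank, with total rank $2k-1$. By (ii) and multiplicativity, its polynomial has degree less than $k-1$. So (B) expresses $[t^{k-1}]P_{T(N)}(t)$ as a sum over the cells of full dimension. By (A), all terms of this sum are nonnegative, and the bound follows.

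Now let $r=2k+1$, and let $p$ be a flat of $N$ of rank one. Then $p$ is a flat of $T(N)$ and $T(N)/p=T(N/p)$. By (A) and the even case, $\deg P_{T(N)}(t)\ge k-1$, which is the largest possible value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nondeg}]
Let $n=\rk M$. There is nothing to prove for $n\le2$, so let $n\ge3$.

Since $M$ is connected, so is its graph. A spanning tree has $n-1$ edges, so it has rank $n-1$ and its span contains no joint. This span is therefore a balanced hyperplane, and $b\ge1$.

By Lemma~\ref{lem-flats}(a), every balanced hyperplane $F$ has $c(F)=1$. So its term in \eqref{eq-frame} is $tP_{T(M|F)}(t)$. By Lemma~\ref{lem-trunc}, this term has degree $\floor{(n-1)/2}$. If $n=2k+1$, its leading coefficient is at least $\frac1{k+1}\binom{2k}{k}$. All other terms are nonnegative by (A). This proves non-degeneracy and the inequality.

By (ii) and multiplicativity, the term of any balanced flat $F$ has degree at most
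\[
c(F)+\sum_i\frac{\rk F_i-2}{2}=\frac{\rk F}{2}.
\]
So for $n=2k+1$, only hyperplanes contribute to $t^k$. In the cone over a tree, the tree is the only balanced hyperplane, and its truncation is $U_{2k-1,2k}$. Hence equality holds in this case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
(a) Put $D_N(t)=\sum_ia_i(N)t^i$. We use induction on $r$ and, for fixed $r$, on the number of points of the projective space of $V$ that are missing from $E$. If no point is missing, then the lattice of flats is modular and $P_N(t)=1=D_N(t)$~\cite{EPW}.

Otherwise, choose a missing point $s$ and let $N+s$ be the extension of $N$ by $s$. Since $E$ spans $V$, the point $s$ is not a coloop. Apply (D) and (A) to the simplification of $N+s$, and then use the induction hypothesis. This gives
\[
P_N(t)\le P_{N+s}(t)+tP_{N/s}(t)\le D_{N+s}(t)+tD_{N/s}(t).
\]
A subspace disjoint from $E$ either avoids $s$ or contains it. So the right side equals $D_N(t)$.

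(b) Let $k=r-\crit(N)$ be the largest dimension of a subspace of $V$ disjoint from $E$. A subspace of $V\oplus A$ that avoids the vectors of $C$ meets $A$ trivially, and it projects isomorphically onto a subspace disjoint from $E$. Conversely, $K\oplus0$ avoids $C$ whenever $K$ is disjoint from $E$. Hence $\rk C-\crit(C)=k$, and (a) gives $\deg P_C(t)\le k$.

Choose $K$ of dimension $k$ disjoint from $E$. The polynomial $P_{N/K}(t)$ has constant term $1$~\cite{EPW}. Since $j\ge k$, the term of $K$ in \eqref{eq-cone-dim} contributes $\prod_{i<k}(q^j-q^i)>0$ to the coefficient of $t^k$. By (A), no other term cancels it. Thus $\deg P_C(t)=k$.

(c) By \eqref{eq-cone-dim},
\[
P_C(q^{-j}t)=\sum_{K\cap E=\emptyset}\ \Bigg(\prod_{i=0}^{\dim K-1}(1-q^{i-j})\Bigg)t^{\dim K}P_{N/K}(q^{-j}t).
\]
The index set does not depend on $j$. As $j\to\infty$, each product tends to $1$, and so does $P_{N/K}(q^{-j}t)$. The limit is therefore $\sum_ia_i(N)t^i$.
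\end{proof}

\end{document}
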